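# A short proof of existence and unconditional uniqueness of STCMC foliations of asymptotically Schwarzschildean lightcones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kröncke and Wolff proved that an asymptotically Schwarzschildean lightcone of mass $m>0$ has an asymptotically flat foliation by surfaces of constant spacetime mean curvature (STCMC). The foliation has Bondi energy $m$ and zero Bondi momentum, and it is unique within an a priori class of surfaces. We give a short, self-contained proof based on one integral identity and the contraction principle. The proof also removes the a priori class: every STCMC cross section outside a fixed radius is a leaf.

## 1. The result

### Setting

Let $g$ be the round metric on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Derivatives, norms, integrals and function spaces refer to $g$ unless another metric is indicated. A smooth family of tensors $T_r$ on $\mathbb S^2$ is $O_{k,l}(r^a)$ if $|\nabla^i\partial_r^jT_r|\le Cr^{a-j}$ for all $i\le k$ and $j\le l$.

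Let $\mathcal N\cong(r_0,\infty)\times\mathbb S^2$ be a null hypersurface in a four-dimensional spacetime with metric $\langle\cdot,\cdot\rangle$ and connection $\bar\nabla$. Assume that $\underline L=\partial_r$ is a geodesic null generator. A *cross section* is a smooth graph $\Sigma=\{r=\omega(x)\}$ over $\mathbb S^2$. It has an induced metric $\gamma$ and a second null normal $L$ with $\langle\underline L,L\rangle=2$. For tangent vectors $V,W$, put
$$\underline\chi(V,W)=\langle\bar\nabla_V\underline L,W\rangle,\qquad \chi(V,W)=\langle\bar\nabla_VL,W\rangle,\qquad \zeta(V)=\tfrac12\langle\bar\nabla_V\underline L,L\rangle .$$
With $\underline\theta=\operatorname{tr}_\gamma\underline\chi$ and $\theta=\operatorname{tr}_\gamma\chi$, the *spacetime mean curvature* is $\mathcal H^2=\underline\theta\,\theta$. The cross section is *STCMC* if $\mathcal H^2$ is constant.

A subscript $r$ refers to the coordinate sphere of radius $r$. We assume
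$$
\begin{aligned}
\gamma_r&=r^2g+O_{3,3}(1), & \underline\chi_r&=rg+O_{3,3}(r^{-1}),\\
\chi_r&=(r-2m)g+O_{1,1}(r^{-1}), & \zeta_r&=O_{2,2}(r^{-2}).
\end{aligned}\tag{1}
$$
Every asymptotically Schwarzschildean lightcone of mass $m$ in the sense of [KW1, KW2] satisfies (1). Their definition also imposes decay conditions on the ambient curvature, which we do not need.

### Previous results

Chen and Wang [CW] proved that the only STCMC cross sections of the exact Schwarzschild lightcone are the coordinate spheres.

In the asymptotically Schwarzschildean case, Kröncke and Wolff [KW1] constructed an STCMC foliation by an area-preserving null mean curvature flow. They proved uniqueness among surfaces very close to coordinate spheres.

The strongest previous result that I know is [KW2, Theorems 1.1, 4.2 and 4.6]. It extends uniqueness to a larger a priori class, recalled in Section 6, and to foliations that are $C^2$-comparable to boosted spheres with controlled boosts. Its proof uses a null Simons identity, a Sobolev inequality for cross sections, Stampacchia iteration, a gradient estimate, and quantitative uniformization based on an improved Onofri inequality. It then appeals to [KW1] for existence and local uniqueness.

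### What is proved here

**Theorem.** *Assume (1) with $m>0$. There are constants $\sigma_0,r_1,C$ and a smooth family of STCMC cross sections $\Sigma_\sigma=\{r=\omega_\sigma\}$, $\sigma>\sigma_0$, with the following properties.*

**(a)** *The $\Sigma_\sigma$ foliate a region containing $\{r>r_1\}$, and*
$$\|\omega_\sigma-\sigma\|_{C^2}\le C,\qquad |\partial_\sigma\omega_\sigma-1|\le C/\sigma .$$
*The function $\mathcal H^2(\Sigma_\sigma)=4\sigma^{-2}+O(\sigma^{-3})$ is strictly decreasing.*

**(b)** *Every STCMC cross section contained in $\{r>r_1\}$ is one of the $\Sigma_\sigma$.*

**(c)** *The foliation is asymptotically flat: $\sigma^{-2}\gamma\to g$ in $C^2$, so the Gauss curvature satisfies $\sigma^2K_\gamma\to1$, and $\sigma^{-1}\underline\chi\to g$, $\sigma^{-1}\chi\to g$, $\zeta\to0$ uniformly. Its Bondi energy is $m$ and its Bondi linear momentum is zero.*

The proof is new, and so is statement (b), which assumes nothing about the shape of the surface, its boost, or the value of $\mathcal H^2$. Section 6 deduces the theorems of [KW2]. It also shows that the counterexamples expected in [KW2, Remark 4.7(iii)] do not exist.

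The main step is to multiply the equation by $\Delta\omega$ and integrate. This is Obata's device [O], which Chen and Wang applied, in the variable $u=1/\omega$, in exact spherical symmetry. The new observation is that the resulting identity absorbs all the errors allowed by (1), without any a priori bound on derivatives. The rest is a contraction argument in which the first spherical harmonics are scaled separately, as in Ye's construction of constant mean curvature foliations [Y].

The only analytic tools are the Sobolev and Poincaré inequalities on the round sphere, the contraction principle with the implicit function theorem, and linear elliptic regularity. No result of [KW1], [KW2] or [CW] is used.

Throughout, $C$ depends only on $m$ and the constants in (1), and we enlarge $r_0$ when convenient.

## 2. The equation

The tangent vectors of $\Sigma=\{r=\omega\}$ are $\partial_i+\omega_i\underline L$. Hence $\gamma$, $\underline\chi$ and $\underline\theta$ are the corresponding quantities of the coordinate spheres, evaluated at $r=\omega(x)$. The second null normal is
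$$L=L_r+|d\omega|_\gamma^2\,\underline L-2\operatorname{grad}_\gamma\omega .$$
Differentiate this, using $\bar\nabla_{\underline L}\underline L=0$ and
$$\langle\bar\nabla_{\underline L}L_r,\partial_i\rangle=\langle\bar\nabla_{\partial_i}L_r,\underline L\rangle=-2\zeta_r(\partial_i).$$
One obtains the standard graph formulas (compare [MS, Proposition 1]):
$$
\begin{aligned}
\chi&=\chi_r-2(\zeta_r\otimes d\omega+d\omega\otimes\zeta_r)+|d\omega|_\gamma^2\,\underline\chi-2\operatorname{Hess}_\gamma\omega,\\
\zeta&=\zeta_r-\underline\chi(\operatorname{grad}_\gamma\omega,\cdot).
\end{aligned}\tag{2}
$$

Define
$$K[u]=u^2+u\Delta u-|\nabla u|^2 .$$
For $u>0$ this equals $u^2(1+\Delta\log u)$, the Gauss curvature of $u^{-2}g$.

**Lemma 1.** *There are tensors $a_0,\dots,a_3=O_{1,1}(1)$, independent of $\Sigma$, such that $u=1/\omega$ satisfies*
$$\tfrac14\mathcal H^2=K[u]-2mu^3+u^2R[u],\tag{3}$$
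*where*
$$R[u]=a_0u^2+u\,a_1\cdot\nabla u+a_2\cdot(\nabla u\otimes\nabla u)+u\,a_3\cdot\nabla^2u$$
*and the $a_j$ are evaluated at $r=1/u(x)$.*

*Proof.* Put $p=\nabla\omega/\omega$ and $Q=\nabla^2\omega/\omega$. Let $e$ stand for any $O_{1,1}(r^{-2})$ tensor that is independent of $\Sigma$, evaluated at $r=\omega$. Let $*$ denote a contraction. By (1),
$$\omega\underline\theta=2+e,\qquad \omega\theta_r=2-\frac{4m}{\omega}+e,$$
$$|d\omega|_\gamma^2=|p|^2+e*p*p,\qquad \omega\langle\zeta_r,d\omega\rangle_\gamma=e*p .$$
The metric $h=\omega^{-2}\gamma$ is $g+O_{3,3}(r^{-2})$, evaluated at $r=\omega$. The chain rule gives $\nabla h=e+e*p$, so the Christoffel symbols of $h$ and $g$ differ by $e+e*p$. In two dimensions $\Delta_\gamma=\omega^{-2}\Delta_h$. Therefore
$$\omega\Delta_\gamma\omega=\operatorname{tr}Q+e*Q+e*p+e*p*p .$$
Take the trace of the first formula in (2) and multiply by $\omega^2\underline\theta/4$:
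$$\tfrac14\omega^2\mathcal H^2=1-\frac{2m}{\omega}+|p|^2-\operatorname{tr}Q+e+e*p+e*p*p+e*Q .$$
Now substitute $p=-\nabla u/u$ and $Q=2p\otimes p-\nabla^2u/u$, write each $e$ as $u^2O_{1,1}(1)$, and multiply by $u^2$. ∎

## 3. The a priori estimate

Write $\bar f$ for the mean of $f$ over $\mathbb S^2$.

**Proposition 2.** *There is $\delta_0>0$ such that every STCMC cross section with $\max u\le\delta_0$ satisfies*
$$\|u-\bar u\|_{W^{2,2}}\le C\bar u^2 .$$

*Proof.* Assume $\delta:=\max u\le1$, and put
$$B=\nabla^2u-\tfrac12(\Delta u)g,\qquad G=|\nabla u|^2/u .$$
On the unit sphere, $\operatorname{div}B=\frac12\nabla\Delta u+\nabla u$. Hence
$$\nabla K[u]=2u\operatorname{div}B-2B(\nabla u,\cdot)=2u^2\operatorname{div}(B/u).$$
Since $\nabla\omega=-u^{-2}\nabla u$, integration by parts gives
$$\int K[u]\,\Delta\omega=2\int\operatorname{div}(B/u)\cdot\nabla u=-2\int\frac{|B|^2}{u},\qquad \int u^3\Delta\omega=3\int|\nabla u|^2 .$$
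Multiply (3) by $\Delta\omega=u^{-2}(2G-\Delta u)$ and integrate. The constant $\mathcal H^2$ drops out, leaving
$$\int\Big(\frac{2|B|^2}{u}+6m|\nabla u|^2\Big)=\int R[u]\,(2G-\Delta u).\tag{4}$$

*The left side.* Pairing the formula for $\operatorname{div}B$ with $\nabla u$ gives $\int|B|^2=\frac12\int(\Delta u)^2-\int|\nabla u|^2$. Equivalently,
$$\int|\nabla^2u|^2=\int\big(2|B|^2+|\nabla u|^2\big).\tag{5}$$
As $u\le1$, the left side of (4) is at least $\min(1,6m)\,\|\nabla^2u\|_{L^2}^2$.

*The right side.* Integrate the identity
$$\operatorname{div}(G\nabla u)=G\Delta u+\frac2u\nabla^2u(\nabla u,\nabla u)-G^2 .$$
This gives $\int G^2\le4\int G|\nabla^2u|$, and so $\|G\|_{L^2}\le4\|\nabla^2u\|_{L^2}$, an inequality of Lions–Villani type [LV]. Thus $Z=|\nabla^2u|+G$ satisfies
$$\|Z\|_{L^2}\le5\|\nabla^2u\|_{L^2}.$$
Pointwise, $|2G-\Delta u|\le2Z$ and
$$|R[u]|\le C\big(u^2+|\nabla u|^2+u|\nabla^2u|\big)\le C(\delta^2+\delta Z).$$

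Inserting these bounds in (4), we find
$$\|\nabla^2u\|_{L^2}^2\le C\delta^2\|\nabla^2u\|_{L^2}+C\delta\|\nabla^2u\|_{L^2}^2 .$$
For small $\delta$ the last term is absorbed, so $\|\nabla^2u\|_{L^2}\le C\delta^2$. By (5) and the Poincaré inequality, $\|u-\bar u\|_{W^{2,2}}\le C\delta^2$. Finally, the embedding $W^{2,2}\subset C^0$ gives $\delta-\bar u\le C\delta^2$. Hence $\delta\le2\bar u$ when $\delta$ is small. ∎

## 4. Existence and uniqueness

In this section $\|\cdot\|$ is the $W^{2,2}$ norm, or the appropriate operator norm. Let $\Pi f=f-\bar f$, and let $X\subset W^{2,2}$ and $Y\subset L^2$ be the subspaces of functions with mean zero. Let $P$ be the $L^2$-projection onto the linear functions $b\cdot x$, which form the kernel of $\Delta+2$. The operator
$$\Lambda=\Delta+2-6mP\colon X\to Y$$
is an isomorphism, since its eigenvalues are $-6m$ and $2-k(k+1)$ for $k\ge2$.

Write $u=tq$ with $t=\bar u$, so that $\bar q=1$. Equation (3) becomes
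$$\frac{\mathcal H^2}{4t^2}=K[q]-2mtq^3+t^2E(t,q),\tag{6}$$
where
$$E(t,q)=q^2\big(a_0q^2+q\,a_1\cdot\nabla q+a_2\cdot(\nabla q\otimes\nabla q)+q\,a_3\cdot\nabla^2q\big)$$
and the $a_j$ are evaluated at $r=1/(tq)$.

Since $W^{2,2}\subset C^0\cap W^{1,4}$, the map $K\colon W^{2,2}\to L^2$ is bounded and quadratic. For the same reason, $E$ is a smooth $L^2$-valued function of small $t>0$ and of $q$ near $1$ in $W^{2,2}$. Applying $t\partial_t$ or $q\partial_q$ to $a_j$ gives $-r\partial_ra_j$, which is bounded. Therefore
$$\|E\|_{L^2}+\|D_qE\|+t\|\partial_tE\|_{L^2}\le C.\tag{7}$$

### Step 1. A contraction

For fixed $t>0$, every $q\in W^{2,2}$ with mean one can be written as
$$q=\ell+tz,\qquad \ell=1+Pw,\qquad z=w-Pw,\tag{8}$$
for a unique $w\in X$. Expanding the quadratic map $K$ turns (6) into
$$\frac{\mathcal H^2}{4t^2}=K[\ell]+tF(t,w),\tag{9}$$
where
$$F(t,w)=2\ell z+\ell\Delta z+z\Delta\ell-2\nabla\ell\cdot\nabla z+tK[z]-2mq^3+tE(t,q).$$
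The term $K[\ell]$ is constant, because $K[1+b\cdot x]=1-|b|^2$. So $\mathcal H^2$ is constant if and only if $w$ is a fixed point of
$$\Phi_t(w)=w-\Lambda^{-1}\Pi F(t,w).$$

The map $F-tE$ is a continuous polynomial in $(t,w)$. It equals $-2m$ when $w=0$, and its $w$-derivative at $(0,0)$ is $\Lambda$. Together with (7), this gives
$$\|\Phi_t(0)\|\le Ct,\qquad \|D_w\Phi_t(w)\|\le C(t+\|w\|),\qquad \|\partial_t\Phi_t(w)\|\le C$$
for small $t$ and $\|w\|$.

Hence there are $\eta,t_0>0$ such that, for $0<t\le t_0$, the map $\Phi_t$ is a $\frac12$-contraction of the ball $\{\|w\|\le\eta\}$ into its interior. It has exactly one fixed point $w_t$ in this ball. By the implicit function theorem, $w_t\in X$ depends smoothly on $t$, and
$$\|w_t\|\le Ct,\qquad \|\partial_tw_t\|\le C.$$
Let $q_t$ correspond to $w_t$ under (8), and let $c(t)$ be the constant value of (9). Then
$$\|q_t-1\|\le Ct,\qquad \|\partial_tq_t\|\le C,\qquad c(t)=1+O(t),\qquad c'(t)=O(1).\tag{10}$$

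### Step 2. Regularity

By (10), $v=(q_t-1)/t$ is bounded in $W^{2,2}$. Subtracting $1$ from (6) and dividing by $t$ gives
$$(q_tg+t^2q_t^3a_3)\cdot\nabla^2v=f,$$
where $f$ is a polynomial of degree two in $\nabla v$. The coefficients on both sides are smooth functions of $(x,v)$. On the bounded range of $v$ they are bounded in $C^1$, uniformly in $t$. For small $t$ the equation is uniformly elliptic.

We apply linear elliptic regularity [GT, Chapters 6 and 9]. Since $v$ is bounded in $W^{1,8}\subset C^{0,1/2}$, the leading coefficients are bounded in $C^{0,1/2}$ and $f$ is bounded in $L^4$. The $L^p$ theory bounds $v$ in $W^{2,4}\subset C^{1,1/2}$. Schauder theory then bounds $v$ in $C^{2,1/2}$ and, on iteration, shows that $v$ is smooth. In particular,
$$\|q_t-1\|_{C^2}\le Ct.\tag{11}$$

The invertible operator $\Pi D_wF(t,w_t)\colon X\to Y$ is an elliptic operator with smooth coefficients plus a smoothing operator of finite rank. It is therefore also invertible from $X\cap W^{k+2,2}$ to $Y\cap W^{k,2}$ for every $k$. The implicit function theorem in these spaces shows that $q_t(x)$ is jointly smooth in $(t,x)$.

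### Step 3. Proof of (a)

Put $\sigma=1/t$ and $\omega_\sigma=\sigma/q_t$. By (10) and (11),
$$\|\omega_\sigma-\sigma\|_{C^2}\le C,\qquad \partial_\sigma\omega_\sigma=\frac1{q_t}+\frac{t\,\partial_tq_t}{q_t^2}=1+O(t).$$
Moreover, $\mathcal H^2=4t^2c(t)$ has $t$-derivative $8t+O(t^2)$. Decrease $t_0$ so that both derivatives are positive, and set $\sigma_0=1/t_0$. Then $\mathcal H^2$ is strictly decreasing in $\sigma$, and $(\sigma,x)\mapsto(\omega_\sigma(x),x)$ is a diffeomorphism from $(\sigma_0,\infty)\times\mathbb S^2$ onto $\{r>\omega_{\sigma_0}\}$. This proves (a) for any $r_1\ge\max\omega_{\sigma_0}$.

### Step 4. Proof of (b)

Take an STCMC cross section in $\{r>r_1\}$, with $r_1$ large. Write $u=tq$ with $t=\bar u<1/r_1$, and define $w$ by (8). Proposition 2 gives $\|q-1\|\le Ct$. In particular,
$$\|Pw\|=\|P(q-1)\|\le Ct.$$
We also have
$$K[q]=1+(\Delta+2)(q-1)+K[q-1],\qquad (\Delta+2)(q-1)=t(\Delta+2)w.$$
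So (6) and (7) give
$$\frac{\mathcal H^2}{4t^2}=1-2mt+t(\Delta+2)w+O(t^2)\quad\text{in }L^2.$$
Applying $\Pi$ yields $\|(\Delta+2)w\|_{L^2}\le Ct$. Thus
$$\|w\|\le C\|\Lambda w\|_{L^2}\le Ct .$$
If $r_1$ is large enough, then $t<t_0$ and $\|w\|\le\eta$. By Step 1, $w=w_t$, so the cross section is $\Sigma_{1/t}$. ∎

## 5. Asymptotic flatness and Bondi energy-momentum

We prove (c). Write $\omega=\omega_\sigma$. By (1) and (a), the tensor $\gamma-\omega^2g$ is bounded in $C^2$. So the metrics $\sigma^{-2}\gamma$ and $\sigma^{-2}\omega^2g$ both converge to $g$ in $C^2$, and they differ by $O(\sigma^{-2})$ in $C^2$. It follows that
$$\sigma^2K_\gamma\to1,\qquad K_\gamma=K[u]+O(\sigma^{-4}).$$
The limits of $\underline\chi$, $\chi$ and $\zeta$ follow directly from (1), (2) and (a).

Since $u^2R[u]=O(\sigma^{-4})$, equation (3) gives
$$K_\gamma-\tfrac14\mathcal H^2=2m\,\omega^{-3}+O(\sigma^{-4}).\tag{12}$$
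Let $\rho=\sqrt{|\Sigma_\sigma|/4\pi}$ be the area radius, so that $\rho/\sigma\to1$. By Gauss–Bonnet, the Hawking energy of $\Sigma_\sigma$ is the integral of $\frac{\rho}{8\pi}(K_\gamma-\frac14\mathcal H^2)$. The Bondi energy and linear momentum are the limits of the zeroth and first moments of this density. By (12),
$$(E_B,\vec P_B)=\lim_{\sigma\to\infty}\frac{\rho}{8\pi}\int_{\Sigma_\sigma}(1,x)\big(K_\gamma-\tfrac14\mathcal H^2\big)\,d\mu_\gamma=\frac m{4\pi}\int_{\mathbb S^2}(1,x)=(m,\vec0).$$
This completes the proof of the Theorem. ∎

One may instead read off the momentum from the energies of boosted foliations, with the same result. Indeed, for fixed $\vec a\in\mathbb R^3$, the proof of (12) applies to $\omega=\omega_\sigma/(\sqrt{1+|\vec a|^2}-\vec a\cdot x)$. The Hawking energy of these surfaces tends to $m\sqrt{1+|\vec a|^2}$, which is the energy of $(m,\vec0)$ in the boosted frame.

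## 6. The statements of Kröncke and Wolff

### Uniqueness of foliations: [KW2, Theorems 1.1 and 4.6]

Let $\widetilde\Sigma_s=\{r=\widetilde\omega_s\}$ be any asymptotic foliation by STCMC cross sections. The functions $\widetilde\omega_s$ increase to infinity pointwise, and hence uniformly by Dini's theorem. By (b), $\widetilde\Sigma_s$ is a leaf of $(\Sigma_\sigma)$ for all large $s$.

Together with (a) and (c), this proves both theorems. Their hypothesis of comparability with boosted spheres is not needed. In particular, $(\Sigma_\sigma)$ agrees near infinity with the foliation of [KW1].

### Uniqueness of surfaces: [KW2, Theorem 4.2]

The a priori class of [KW2] has positive parameters $\alpha<\frac12$, $\varepsilon<1$, $\kappa,v_1,v_2,V_1,V_2$. It consists of the STCMC cross sections with $\mathcal H^2>0$ that satisfy
$$
\begin{gathered}
\omega\ge v_1(\mathcal H^2)^{\alpha-\frac12},\qquad |\nabla\log\omega|\le v_2(\mathcal H^2)^{-\alpha},\\
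\big|\mathcal H^2-4K[u]\big|+\big|\langle\underline\chi^\circ,\chi^\circ\rangle_\gamma\big|\le\varepsilon\mathcal H^2,\\
|\nabla^\gamma\tau|_\gamma\le V_1(\mathcal H^2)^{1+\kappa},\qquad c_0\le V_2 .
\end{gathered}\tag{13}
$$
Here $^\circ$ denotes the trace-free part and $\tau=\zeta-d\log\underline\theta$. The number $2\pi c_0$ is the infimum, over all Lorentz boosts of $\omega$, of
$$\max_{\mathbb S^2}\frac{(1+\frac12|\nabla\log\omega|)^2}{1-\Delta\log\omega}.$$
Their theorem states that, for sufficiently small $\alpha$ and $\varepsilon$, the class contains exactly one surface for each sufficiently small value of $\mathcal H^2$.

*Uniqueness.* For any $\alpha<\frac12$, the first inequality in (13) forces $\omega>r_1$ once $\mathcal H^2$ is small. By (a) and (b), the surface is then the unique leaf with that value of $\mathcal H^2$. This holds for all values of the parameters and uses none of the other four inequalities. In particular, there are no counterexamples for $\alpha$ near $\frac12$.

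*Existence.* By (a), each small positive value of $\mathcal H^2$ is attained by a leaf. It remains to check (13) on the leaves.

The first two inequalities hold for large $\sigma$ by (a). So does the third, since
$$\mathcal H^2-4K[u]=O(\sigma^{-3}),\qquad |\underline\chi^\circ|_\gamma=O(\sigma^{-3}),\qquad |\chi|_\gamma=O(\sigma^{-1}).$$
In the notation of Lemma 1, (1) and (2) show that $\zeta$ and $d\log\underline\theta$ both have the form $-p+e+e*p$. Hence $\tau=e+e*p$, and (a) gives
$$|\nabla^\gamma\tau|_\gamma\le C\sigma^{-4}\le C(\mathcal H^2)^2 .$$
Taking the trivial boost gives $2\pi c_0\le1+C/\sigma$. Thus all large leaves belong to the class, provided that $V_2>1/(2\pi)$ and that either $\kappa<1$, or $\kappa=1$ and $V_1$ is large.

**Remark on the parameters.** A restriction of this kind must be understood in the existence clause of [KW2, Theorem 4.2], because otherwise the class may contain no large surface at all.

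- Evaluating the quotient above at a minimum of $\omega$ shows that $c_0\ge1/(2\pi)$. So the class is empty if $V_2<1/(2\pi)$.
- Consider the cone $\{s=0\}$ in the slowly rotating metric
$$-\Big(1-\frac{2m}r\Big)ds^2+2\,ds\,dr+r^2\big(d\vartheta^2+\sin^2\vartheta\,(d\varphi-r^{-3}ds)^2\big).$$
Here $\gamma_r,\underline\chi_r,\chi_r$ take their Schwarzschild values, so the leaves are the coordinate spheres. On them $\tau=\frac32r^{-2}\sin^2\vartheta\,d\varphi$. The bound on $\nabla^\gamma\tau$ in (13) therefore fails on all large leaves if $\kappa>1$, or if $\kappa=1$ and $V_1$ is small.

For every choice of parameters, our argument shows that the members of the class with small $\mathcal H^2$ are exactly the large leaves that satisfy the last two inequalities in (13).

## References

[CW] P.-N. Chen and Y.-K. Wang, *Two rigidity results for surfaces in Schwarzschild spacetimes*, Math. Res. Lett. 32 (2025), 1373–1397.

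[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KW1] K. Kröncke and M. Wolff, *Foliations of asymptotically Schwarzschildean lightcones by surfaces of constant spacetime mean curvature*, Math. Ann. 394 (2026), Paper No. 73.

[KW2] K. Kröncke and M. Wolff, *On the uniqueness of surfaces of constant spacetime mean curvature in asymptotically Schwarzschildean lightcones*, arXiv:2607.11411 (2026).

[LV] P.-L. Lions and C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris Sér. I Math. 321 (1995), 1537–1541.

[MS] M. Mars and A. Soria, *The asymptotic behaviour of the Hawking energy along null asymptotically flat hypersurfaces*, Classical Quantum Gravity 32 (2015), 185020.

[O] M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971), 247–258.

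[Y] R. Ye, *Foliation by constant mean curvature spheres on asymptotically flat manifolds*, in Geometric Analysis and the Calculus of Variations, International Press, 1996, 369–383.
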